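# Exact leading error of the variational approximation for the φ⁴ quantum chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error of the variational effective-potential approximation for the double-well φ⁴ chain. To leading order in the coupling $Q$, the error of the fully optimized approximation and the additional error of its low-coupling form are two different parts of one two-loop integral. We prove this uniformly in the chain length and down to zero temperature. Explicit bounds at finite coupling show that both errors matter in the range where Monte Carlo simulations have found deviations.

## 1 Introduction

The thermodynamics of anharmonic quantum chains is often reduced to a classical problem by the variational effective potential of Giachetti and Tognetti [1] and of Feynman and Kleinert [2], reviewed in [3]. The method bounds the free energy from above but does not say by how much. For the φ⁴ chain it was evaluated in a low-coupling form in [4]. Janke and Sauer [5] tested this form by simulation and found clear deviations at low temperature and large coupling. They left open whether the low-coupling step or the variational ansatz is responsible, and whether higher-order terms would remove the deviations.

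Corrections to Gaussian approximations have long been computed formally. The two-loop "sunset" diagram is known to be missing from them, both in crystals [6] and in field theory [7], and higher orders have been calculated for oscillators [8] and for the continuum vacuum energy [9]. These calculations do not bound their remainders. Rigorous expansions of the continuum model in one pure phase go back to [10], but they do not treat the variational method. Two difficulties arise for the chain. Its low-temperature state mixes both wells, and the optimal trial covariance is an unknown nonlocal function of all $N$ path centroids.

We handle both difficulties by combining trace inequalities [11], integration by parts in the style of [12], and a bound valid for all trial covariances at once. This gives the exact leading error of each approximation (Theorem 1). We then obtain explicit error bounds from a logarithmic Sobolev inequality, an idea used for mean-field approximations in [13] (Theorem 2). Finally, a stochastic trial shift [14] separates the two errors at zero temperature for the couplings singled out in [5] (Theorem 3). To our knowledge, no earlier work bounds the variational error of this chain from both sides.

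## 2 The model and variational approximation

We use the parameters of [4,5]: a ring of $N\ge2$ oscillators, the coupling $Q$, the kink length $R$ and the reduced temperature $t$. Energies are in units of the kink energy. Put
$$g=2Q/3,\qquad b=Q/t,\qquad h=g/b .$$
With time measured in inverse phonon gaps, the action is
$$S=\frac1g\int dz\,\Big[\tfrac12\dot\phi^2+\tfrac12(\nabla\phi)^2+V(\phi)\Big],\qquad V=\tfrac18(\phi^2-1)^2 .\tag{1}$$
Here $z=(j,\tau)$, $\int dz=R^{-1}\sum_j\int_0^b d\tau$ and $(\nabla\phi)_j=R(\phi_j-\phi_{j-1})$. The volume is $|\Lambda|=Nb/R$. The free and internal energies per site are given by $Rf=-Q\ln Z/|\Lambda|$ and $u=\partial_b(bf)$.

Let $\Delta$ be the space-time Laplacian in (1), and let $\nu_n=2\pi n/b$. The propagator $C=(1-\Delta)^{-1}$ is
$$C(z)=\frac1b\sum_n e^{i\nu_n\tau}c_{\sqrt{1+\nu_n^2}}(j),\qquad c_\Omega(j)=\frac RN\sum_{k=1}^N\frac{e^{2\pi ikj/N}}{\Omega^2+4R^2\sin^2(\pi k/N)} .$$
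We have $C\ge0$, $c_\Omega\ge0$, $\int C=1$ and $R^{-1}\sum_jc_\Omega(j)=\Omega^{-2}$. Write $C=C_s+C_q$, where $C_s=c_1/b$ is the static term $n=0$. Define
$$D=gC_q(0),\qquad \alpha=1-3D,\qquad I_0=\int C_q^3,\qquad I_1=3\int C_sC_q^2 .$$
Since $C_q$ has zero time average, $\int C^3=\int C_s^3+I_0+I_1$.

Write $\phi_j(\tau)=x_j+\psi_j(\tau)$, where the centroid $x_j$ is the time average. Then $Z=\int dx\,e^{-W(x)}$ with the usual classical measure. Let $\rho_x$ be the exact law of $\psi$ given $x$, and let $H$ denote relative entropy. For a centred Gaussian trial law $\gamma$, the Jensen–Peierls bound on $W$ is
$$W_\gamma(x)=W(x)+H(\gamma|\rho_x).$$
The full variational approximation is $W_{\rm var}(x)=\inf_\gamma W_\gamma(x)$.

Let $\gamma_M$ have covariance $g(M-\Delta)^{-1}$ on the modes $n\neq0$. The low-coupling approximation, eq. (4) of [5] up to a rescaling of $x$, is the choice $M=1$:
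$$W_{\rm lc}=\sum_k\ln\frac{\sinh(b\omega_k/2)}{b\omega_k/2}+\frac1g\int dz\,\Big[\tfrac12(\nabla x)^2+\tfrac18y^2-\tfrac34D^2\Big],\tag{2}$$
where $y=x^2-\alpha$ and $\omega_k^2=1+4R^2\sin^2(\pi k/N)$. Hence $f\le f_{\rm var}\le f_{\rm lc}$. Gaussian averaging of $V$ gives, for any $\gamma$,
$$W_\gamma-W_{\rm lc}=H(\gamma|\gamma_1)+\int dz\,\big[\tfrac34md+\tfrac38gd^2\big],\tag{3}$$
where $m=y-2D$ and $g\,d(z)=\langle\psi(z)^2\rangle_\gamma-D$.

## 3 Analytical techniques

Fix $R$ and $b_0>0$, and let $b\ge b_0$ and $g$ be small. The constants $K$, $\theta>0$ and those in $O(\cdot)$ do not depend on $N$, $b$ or $g$. In this range $C(0)$ and the moments $\int C(z)|z|^p\,dz$ are bounded. We use the Gibbs inequality
$$\langle\Phi\rangle_\nu\le H(\nu|\rho)+\ln\langle e^\Phi\rangle_\rho .\tag{4}$$
Equality holds for the tilted law $\nu\propto\rho e^\Phi$, so $\ln\langle e^\Phi\rangle_\rho$ is at most the tilted average of $\Phi$.

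**Lemma 1.** (a) In the quantum chain, for every $p\ge1$,
$$\big\||\phi(z)|-1\big\|_p\le K_p\sqrt g,\qquad \|\phi(z)-\phi(z')\|_p\le K_p\sqrt g\,(1+|z-z'|).$$
(b) Consider a classical chain with weight $\exp\{-(hR)^{-1}\sum_j[\frac12(\nabla x)_j^2+U(x_j)]\}$, where $\theta_0y^2\le U\le y^2$ for a fixed $\theta_0>0$. Put $\varepsilon_j=y_j^2+(\nabla x)_j^2+(\nabla x)_{j+1}^2$. Then
$$\langle e^{\theta y_0^2/h}\rangle\le K,\qquad \langle e^{\theta\sum_j\varepsilon_j/h}\rangle\le e^{KN},$$
and (a) holds with $h$ in place of $g$ and $\sqrt\alpha$ in place of the well position $1$.

*Proof.* Discretize time; all estimates are uniform in the Trotter number. In either lattice direction $Z=\operatorname{Tr}T^n$ with $T=A^*A$, where $A$ is the square root of the Gaussian bond kernel times half the on-layer weight. We use Hölder's inequality $|\operatorname{Tr}T_1\cdots T_n|\le\prod_l\|T_l\|_n$, as in [11].

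Shifting the argument of a bond Gaussian inserts a unitary between $A^*$ and $A$, so it cannot increase $Z$. For a time interval $I$ of length $b_0$ this gives
$$\langle e^{\lambda(\phi_j(\tau)-\phi_j(\tau'))}\rangle\le e^{\lambda^2gR|\tau-\tau'|/2},\qquad \langle e^{\lambda b_0^{-1}\int_I(\phi_j-\phi_{j-1})d\tau}\rangle\le e^{\lambda^2g/(2Rb_0)} .$$
The increment bound follows from the triangle inequality.

Let $Z'$ be the partition function with $V/2$ in place of $V$. Hölder's inequality, first in space and then in time, gives
$$\Big\langle\exp\Big(\frac1{2gR}\int_IV(\phi_j)\,d\tau\Big)\Big\rangle\le (Z'/Z)^{b_0/(Nb)} .$$
A product Gaussian state of variance $g$ centred at $1$ shows that $Z\ge e^{-KNb}$. To bound $Z'$, drop the spatial bonds and use $\operatorname{Tr}e^{-b\mathcal H}\le(\operatorname{Tr}e^{-b_0\mathcal H})^{b/b_0}$ for each oscillator. The last trace is at most its classical value, which is bounded because $V\ge(|\phi|-1)^2/8$. Thus $Z'\le e^{KNb}$. The time average of $(|\phi_j|-1)^2/g$ over $I$ therefore has a bounded exponential moment. Together with the time-increment bound, this proves (a).

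In the classical chain, restricting to $|x_j-\sqrt\alpha|\le\sqrt h$ bounds the configuration integral below by $(\theta\sqrt h)^N$. With the whole exponent halved, dropping the bonds bounds it above by $(K\sqrt h)^N$. This proves the second estimate in (b). The others follow from the spatial Hölder argument. ∎

**Lemma 2.** With $Z_h=\prod_k[2\sinh(b\omega_k/2)]^{-1}$,
$$\ln Z=\ln(2Z_h)+|\Lambda|\Big[\tfrac34g\Big(C(0)^2+\int C^3\Big)+O(g^2)\Big],\tag{5}$$
$$\ln Z_{\rm lc}=\ln(2Z_h)+|\Lambda|\Big[\tfrac34g\Big(C(0)^2+\int C_s^3\Big)+O(g^2)\Big].\tag{6}$$

*Proof.* Let $\sigma$ be a smooth odd function of $\phi(0)$ with $|\sigma|\le1$, equal to the sign of $\phi(0)$ when $|\phi(0)|\ge\frac12$. Put $\xi(z)=\sigma\phi(z)-1$. Lemma 1 gives $\|\xi(z)\|_p\le K_p\sqrt g(1+|z|)$, and the event $|\phi(0)|<\frac12$ has probability $O(g^p)$ for every $p$. Write $\simeq$ for equality up to $O(g^p)$ times a polynomial in the positions, for every $p$.

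Let $P=\prod_l\xi(z_l)$. Integrate $\sigma P$ by parts in the direction $C(z-\cdot)$, using $V'(1+\xi)=\xi+\frac32\xi^2+\frac12\xi^3$ and $\int C=1$. This gives
$$\langle\xi(z)P\rangle\simeq g\sum_lC(z-z_l)\Big\langle\prod_{l'\ne l}\xi(z_{l'})\Big\rangle-\frac12\int dz'\,C(z-z')\big\langle(3\xi^2+\xi^3)(z')\,P\big\rangle .\tag{7}$$
By induction on the degree, a moment of odd degree $n$ is $O(g^{(n+1)/2})$. A moment of even degree then equals its Wick value with covariance $gC$, up to $O(g^{n/2+1})$. Further iteration expands every moment to any order in $g$, with uniform remainder and coefficients continuous in $b$.

By Lemma 1 the signs at $0$ and $z'$ agree except with probability $\simeq0$, so $\langle\xi(z')^n\rangle\simeq\langle\xi(0)^n\rangle$. Equation (7) now gives, for moments at the origin,
$$\langle\xi\rangle\simeq-\tfrac12\langle3\xi^2+\xi^3\rangle,\qquad \langle\xi^3\rangle=-g^2\Big(\tfrac92C(0)^2+3\int C^3\Big)+O(g^3).$$
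Consequently
$$\langle\phi^4-1\rangle\simeq2\langle\xi^3\rangle+\langle\xi^4\rangle=-6g^2\Big(C(0)^2+\int C^3\Big)+O(g^3).$$
Rescaling $\phi$ by $\sqrt g$ shows that $\partial_g\ln Z=-|\Lambda|\langle\phi^4-1\rangle/(8g^2)$. At fixed $N$ and $b$, the harmonic approximation at the two nondegenerate minima [15] gives $Z\to2Z_h$ as $g\to0$. Integrating in $g$ proves (5).

The same proof applies to the classical chain with $\alpha=1$, with $C_s$ in place of $C$, uniformly for $R$ in compact sets. Rescaling $x$ by $\sqrt\alpha$ covers general $\alpha$. From (2) we obtain
$$\ln\frac{Z_{\rm lc}}{2Z_h}=-\frac12\sum_k\ln\Big(1-\frac{3D}{\omega_k^2}\Big)+|\Lambda|\Big[\frac{3D^2}{4g}+\frac34g\Big(C_s(0)^2+\int C_s^3\Big)+O(g^2)\Big].$$
The sum contributes $|\Lambda|[\frac32DC_s(0)+O(g^2)]$, which gives (6). ∎

The next lemma controls the optimization over trial covariances for every centroid configuration, including those with kinks. Let $\delta=g^{1/3}$, let $\bar y_j$ be $y_j$ truncated to $[-\delta,\delta]$, and put
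$$X=\frac9{16}\iint C_q(z-z')^2\,\bar y(z)\bar y(z'),\qquad Y=\int dz\Big[K\delta y^2+\frac{Kg^2}\delta+\frac{0.92}{8g}\,y^2\,\mathbf 1_{|y|>\delta}\Big].$$

**Lemma 3.** For every $x$, $\;|W_{\rm lc}-W_{\rm var}-X|\le Y$.

*Proof.* For site-dependent $v\ge-\frac34$ put $\Psi(v)=\frac12\operatorname{Tr}[\ln(1+C_qv)-C_qv]$. By (4),
$$H(\gamma|\gamma_1)+\tfrac12\int vd\ge\Psi(v),\tag{8}$$
with equality for $\gamma=\gamma_{1+v}$. The gradient of $\Psi$ is $d/2$, evaluated for $\gamma_{1+v}$. It is bounded, because the covariance of $\gamma_{1+v}$ is at most $4gC_q$. If $|v|\le K\delta$, then $d=O(\delta)$ and $\Psi(v)=-\frac14(1+O(\delta))\iint C_q(z-z')^2v(z)v(z')$. For $\bar v=\frac32(\bar y-2D)$ it follows that
$$|\Psi(\bar v)+X|\le K\int(\delta y^2+g^2/\delta).$$

Taking $\gamma=\gamma_{1+\bar v}$ in (3) gives
$$W_{\rm var}-W_{\rm lc}\le\Psi(\bar v)+\int\big[\tfrac34(y-\bar y)d+\tfrac38gd^2\big]\le-X+Y .$$

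For the opposite bound let $\gamma$ be arbitrary and take $v=\max(\frac32m,-\frac34)$. Insert (8) into (3) and minimize over $d$ at each point:
$$W_\gamma-W_{\rm lc}\ge\Psi(v)-\frac3{8g}\int(m+\tfrac12)^2\,\mathbf 1_{m<-1/2}.$$
Since $m\ge-1$ and $D$ is small, $m<-\frac12$ implies $|m+\frac12|\le0.55|y|$. The last term thus costs at most $0.91\int y^2\mathbf 1_{|y|>\delta}/(8g)$. Moreover $v=\bar v$ where $|y|\le\delta$, and $|v-\bar v|\le Ky^2/\delta$ elsewhere. The gradient bound on $\Psi$ and $g/\delta\to0$ give $W_\gamma-W_{\rm lc}\ge-X-Y$. ∎

**Lemma 4.** Let $\langle\cdot\rangle_s$ be the average with weight $e^{-W_{\rm lc}+sX}$. For $0\le s\le21$,
$$\langle X\rangle_s=|\Lambda|\big[\tfrac34gI_1+O(g^{4/3})\big].$$

*Proof.* We have $0\le X\le(Kg/h)\sum_jy_j^2$. The relative entropy of this law with respect to the law at $s=0$ is therefore at most $s\langle X\rangle_s\le KgN\langle y_0^2\rangle_s/h$. Apply (4) with $\Phi=\theta\sum_j\varepsilon_j/h$. Lemma 1(b) and translation invariance give $\langle\varepsilon_0\rangle_s\le Kh$, so the relative entropy is at most $KgN$.

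Next take $\Phi=\theta'\sum_jy_j^2\mathbf 1_{|y_j|>\delta}/h$ with $\theta'$ small. The chain tilted by $\Phi$ satisfies Lemma 1(b), so $\ln\langle e^\Phi\rangle_0\le KNe^{-\theta\delta^2/2h}\le KNg$. Hence (4) gives
$$\langle y_0^2\,\mathbf 1_{|y_0|>\delta}\rangle_s\le Kgh.\tag{9}$$

Direct differentiation of (2) gives an identity that holds in both wells:
$$(1-\Delta)y_j=2hR\,x_j\partial_jW_{\rm lc}-\varepsilon_j+3Dy_j .$$
Invert $1-\Delta$, multiply by $\bar y_0$ and integrate by parts. The result is
$$\langle\bar y_0y_l\rangle_s=4hc_1(l)\langle x_0^2\mathbf 1_{|y_0|<\delta}\rangle_s+\frac1R\sum_jc_1(l-j)\Big\langle\bar y_0\big[2hR(1+s\,x_j\partial_jX)-\varepsilon_j+3Dy_j\big]\Big\rangle_s .$$
The first average is $1+O(\delta+h/\delta^2)=1+O(\delta)$. The quantity $|x_j\partial_jX|$ is at most $Kb$ times a weighted mean of the $|\bar y_{j'}|$, so its contribution is $O(bh^2)=O(gh)$. The remaining terms are $O(\delta h)$.

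By (9), replacing $y_l$ by $\bar y_l$ on the left costs $O(gh)$. Thus $\langle\bar y(z)\bar y(z')\rangle_s=4gC_s(z-z')+O(\delta h)$ uniformly. Insert this into $X$. ∎

## 4 Results

**Theorem 1.** Fix $R$ and $b_0>0$. As $Q\to0$, uniformly in $N\ge2$ and $0<t\le Q/b_0$,
$$R(f_{\rm var}-f)=\tfrac12Q^2I_0+O(Q^{7/3}),\tag{10}$$
$$R(f_{\rm lc}-f_{\rm var})=\tfrac12Q^2I_1+O(Q^{7/3}),\tag{11}$$
$$R(f_{\rm lc}-f)=\tfrac12Q^2(I_0+I_1)+O(Q^3),\tag{12}$$
$$R(u_{\rm lc}-u)=\tfrac12Q^2\,\partial_b\big[b(I_0+I_1)\big]+O(Q^3).\tag{13}$$
In this range $I_0$ is bounded below by a positive constant, and $I_1=O(t/Q)$.

*Proof.* Subtracting (6) from (5) gives (12).

For (11), note that $Z_{\rm var}/Z_{\rm lc}=\langle e^{W_{\rm lc}-W_{\rm var}}\rangle_0$. Lemma 3, with Jensen's inequality on the left and Hölder's on the right, gives
$$\langle X\rangle_0-\langle Y\rangle_0\le\ln\frac{Z_{\rm var}}{Z_{\rm lc}}\le\frac1{21}\ln\langle e^{21X}\rangle_0+\frac{20}{21}\ln\langle e^{21Y/20}\rangle_0 .$$
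The first term on the right is at most $\langle X\rangle_{21}$. Since $0.92\cdot21/20<1$, the chain tilted by $21Y/20$ satisfies Lemma 1(b). The second term, and hence also $\langle Y\rangle_0$, is therefore at most
$$K|\Lambda|\big(\delta h+g^2/\delta+e^{-\theta\delta^2/2h}\big)=O(|\Lambda|g^{4/3}).$$
Lemma 4 now gives (11), and (10) follows by subtraction.

For (13), the virial theorem gives $Ru=\frac32\langle(\nabla\phi)^2+V+\frac12\phi V'\rangle$. Differentiating (2) expresses $u_{\rm lc}$ through explicit terms and the averages $\langle(\nabla x)^2\rangle$, $\langle y^2\rangle$ and $b\,\partial_bD\,\langle y\rangle$, where $b\,\partial_bD=O(g)$. By (7) and its classical version, both energies have expansions to order $g^2$ with uniform remainder $O(g^3)$ and coefficients continuous in $b$. Integrating their difference over $b$ and comparing with (12) identifies the coefficients.

Finally, $I_0$ is $b^{-2}$ times a sum of nonnegative terms over nonzero $n_1+n_2+n_3=0$ and sites $j$. Keep only $j=0$ and $1\le n_1,n_2\le b/b_0$, and use $c_\Omega(0)\ge R/(\Omega^2+4R^2)$. This gives $I_0\ge\theta$. Also $I_1\le3C_s(0)\int C_q^2\le K/b$. ∎

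Thus no Gaussian trial covariance, however it depends on the centroids, removes the error of order $Q^2$. Subtracting the terms in (12) and (13) does remove it.

We next give bounds with explicit constants and no smallness assumption on $Q$. Suppose that $\kappa=1-b^2/8\pi^2>0$, which holds for $t>0.113\,Q$. Let $B=(-\frac12-\Delta)^{-1}$ on the modes $n\ne0$, and let $J_p=\int B(z)^p\,dz$.

**Theorem 2.** If $\kappa>0$, then for all $N$, $R$, $Q$ and $x$,
$$0\le W_{\rm lc}-W\le\int dz\,\big[\tfrac98J_2m^2+\tfrac94gJ_3x^2+\tfrac34g^2J_4\big],\tag{14}$$
$$0\le R(f_{\rm var}-f)\le\tfrac32Q^2J_3\big(1+3gC(0)\big)+\tfrac13Q^3J_4 .\tag{15}$$
As $N\to\infty$, the right side of (15) is at most
$$\frac{Q^4}{t^2}\Big[\frac{1+3D+t}{1280\,\kappa^2}+\frac{Q}{3000\,\kappa^{5/2}}\Big].\tag{16}$$

*Proof.* Since $V''\ge-\frac12$, the action of $\rho_x$ has Hessian at least $(gB)^{-1}$. The Bakry–Émery inequality [16] then states that
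$$H(\gamma|\rho_x)\le\tfrac g2\big\langle(\mathrm{grad}\,L,\,B\,\mathrm{grad}\,L)\big\rangle_\gamma,\qquad L=\ln(d\gamma/d\rho_x).$$
We apply it with finitely many Matsubara modes and pass to the limit.

Take $\gamma=\gamma_M$ with diagonal $M_j\ge-\frac12$, covariance $gG$ and variances $D_j$. Up to time-independent terms, which $B$ annihilates,
$$g\,\mathrm{grad}\,L=q\psi+\tfrac32x:\!\psi^2\!:+\tfrac12:\!\psi^3\!:,\qquad q_j=\tfrac12(3x_j^2+3D_j-1)-M_j .$$
Wick's theorem gives
$$H(\gamma|\rho_x)\le\iint B\,\big[\tfrac12qq'G+\tfrac94g\,xx'G^2+\tfrac34g^2G^3\big],$$
where primes refer to the second point. At each frequency the matrix of $G$ lies entrywise between $0$ and that of $B$, by the Neumann series in the bonds. After the time integrations we may therefore use $|xx'|\le(x^2+x'^2)/2$, likewise for $q$, and replace $G$ by $B$:
$$H(\gamma|\rho_x)\le\int dz\,\big[\tfrac12J_2q^2+\tfrac94gJ_3x^2+\tfrac34g^2J_4\big].$$
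The choice $M=1$ has $q=\frac32m$ and gives (14). Brouwer's theorem, applied to the $D_j\in[0,gB(0)]$, supplies an $M$ with $q=0$. By Jensen's inequality $\ln(Z/Z_{\rm var})\le\langle W_{\rm var}-W\rangle$, so (15) follows once we show $\langle x^2\rangle\le1+3gC(0)$.

Put $a=\langle\phi^2\rangle\ge\langle x^2\rangle$ and suppose $a>1$. Then $\bar M=\langle V''\rangle=(3a-1)/2>1$. For a normalized real eigenmode $\phi_p$ of $-\Delta$ with eigenvalue $p^2$, integration by parts gives $\langle\phi_p\partial_pS\rangle=1$ and $\langle(\partial_pS)^2\rangle=(p^2+\bar M)/g$. By Cauchy–Schwarz, $\langle\phi_p^2\rangle\ge g/(p^2+\bar M)$. Summing $\langle\phi_pV'(\phi)_p\rangle=g-p^2\langle\phi_p^2\rangle$ over the modes yields
$$\tfrac12(a^2-a)\le\langle\phi V'\rangle\le g\bar MC(0)\le\tfrac32a\,gC(0),$$
as required.

For $N=\infty$ we have $c_\Omega(j)\le1/(2\Omega)$, so $3gC(0)\le3D+t$. In $J_p$, sum the line of highest frequency over $j$, bound the other lines by $1/(2\Omega)$, and use $\nu_n^2-\frac12\ge\kappa\nu_n^2$. This gives
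$$J_3\le\frac{3b^2}{2\kappa^2(2\pi)^4}\sum_{k,l\ge1}\frac1{kl(k+l)^2}=\frac{b^2}{1920\,\kappa^2},$$
$$J_4\le\frac{b^2}{8\kappa^{5/2}(2\pi)^5}\sum_{\substack{n_1+\dots+n_4=0\\ n_l\ne0}}\ \prod_l|n_l|^{-5/4}\le\frac{b^2\,(2\zeta(5/3))^3}{8\kappa^{5/2}(2\pi)^5}\le\frac{b^2}{1000\,\kappa^{5/2}} .$$
The first sum equals $\pi^4/180$, and the second is bounded by Young's inequality. ∎

When $9gJ_2<1$, the lower bound on $W$ in (14) is again a stable classical φ⁴ chain. The transfer-integral calculation used in [4,5] for $f_{\rm lc}$ therefore also gives a lower bound on $f$. For $R=5$ one has $D\le0.391\,Q$. At $t=0.2$, (16) is then below $3\times10^{-6}$ for $Q=0.1$ and below $3\times10^{-4}$ for $Q=0.3$.

For $b\le1$, the estimate $c_\Omega\le R/\Omega^2$ shows that $I_0$, $J_3$ and $J_4$ are $O(b^4)$. Combining (10) and (15) and letting $b_0\to0$ gives, for any fixed $t_0$,
$$R(f_{\rm var}-f)=\tfrac12Q^2I_0+o(Q^2)\quad\text{uniformly in }N\text{ and }0<t\le t_0 .$$

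We turn to the couplings discussed in [5]. Let $e$, $e_{\rm var}$ and $e_{\rm lc}$ be the limits of the three free energies as $t\to0$ and then $N\to\infty$.

**Theorem 3.** Let $R=5$. For $Q=0.3$,
$$R(e_{\rm lc}-e_{\rm var})=0.00091\ \text{(to five decimals)},\qquad R(e_{\rm var}-e)\ge0.00041 .$$
For $Q=0.6$, $\;R(e_{\rm lc}-e_{\rm var})\ge0.0122$.

*Proof.* Let $C_\mu=(\mu^2-\Delta)^{-1}$ in infinite volume and $D_\mu=gC_\mu(0)$. Let $E_\mu$ be the corresponding zero-point energy density. With $r=\sqrt{\mu^2+4R^2}$ and complete elliptic integrals of complementary modulus $\mu/r$,
$$C_\mu(0)=\frac{R\,\mathbf K}{\pi r},\qquad E_\mu=\frac{Rr\,\mathbf E}{\pi}.$$
A uniform trial mass $\mu$, with the best uniform centroid, gives the anharmonic energy $Q\mathcal E(\mu)/R$ per site, where
$$\mathcal E(\mu)=V_*(D_\mu)/g-\tfrac12\mu^2C_\mu(0)+E_\mu-E_1 .$$
Here $V_*(D)=\frac12D-\frac34D^2$ for $D\le\frac13$, attained at $x^2=1-3D$, and $V_*(D)=\frac18(3D^2-2D+1)$ otherwise. The low-coupling value corresponds to $\mu=1$.

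*Uniform trials are optimal.* Inequality (8) holds for all $v_j>-1-\nu_1^2$. Hölder's trace inequality, applied to the Gaussian chain of each Matsubara mode, gives $\Psi(v)\ge N^{-1}\sum_j\Psi(v_j)$, with constant arguments on the right. Given $\gamma$, choose $v_j$ so that the uniform trial $\gamma_{1+v_j}$ has the time-averaged variance of $\gamma$ at site $j$. By (3) and (8), $W_\gamma(x)$ is at least the average over $j$ of the uniform values with centroid $x_j$ and trial $\gamma_{1+v_j}$.

As $t\to0$ the centroid integral selects the minimum. Large variances are excluded by the term $gd^2$ and large masses by the entropy, so the minimum passes to the limit. Hence $R(e_{\rm lc}-e_{\rm var})=Q[\mathcal E(1)-\min\mathcal E]$.

The series of $\mathbf K$ and $\mathbf E$ in the complementary modulus give:

| $\mu^2$ | $1$ | $0.625$ | $0.025$ | $0$ |
|---|---|---|---|---|
| $C_\mu(0)$ | 0.586039 | 0.623780 | 0.880610 | $\infty$ |
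| $E_\mu-E_1$ | 0 | −0.113146 | −0.321046 | −0.33305 |

For $Q=0.6$ we get $Q\mathcal E=-0.06182$ at $\mu^2=1$ and $Q\mathcal E=-0.07403$ at $\mu^2=0.025$. This proves the last claim.

Now let $Q=0.3$. Where $D_\mu\ge\frac13$ we have $\mathcal E\ge1/(12g)+E_0-E_1>0$, because $E_\mu-\frac12\mu^2C_\mu(0)$ increases with $\mu$. Elsewhere $d\mathcal E/d\mu^2$ has the sign of $\mu^2+3D_\mu-1$, which is convex in $\mu^2$. The minimum is therefore at the larger root, $\mu^2=0.6258$. There $Q\mathcal E=-0.016366$, compared with $Q\mathcal E(1)=-0.015455$.

*A non-Gaussian trial.* At this minimum $x^2=\mu^2=1-3D_\mu$. Write $\phi=\mu+\xi$ and normal-order with respect to $gC_\mu$. We work in a large box and omit terms $o(|\Lambda|)$. The linear and quadratic terms cancel, and the remaining interaction is
$$\mathcal U(\xi)=\frac1g\int\big[\tfrac12\mu:\!\xi^3\!:+\tfrac18:\!\xi^4\!:\big].$$
Let $\xi_s$, $0\le s\le1$, be a Brownian motion with covariance $sgC_\mu$. For any adapted square-integrable drift $w_s$, with $\eta=\int_0^1w_s\,ds$, the Boué–Dupuis inequality [14] states that
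$$-\ln\langle e^{-\mathcal U(\xi_1)}\rangle\le\Big\langle\mathcal U(\xi_1+\eta)+\frac1{2g}\int_0^1(w_s,C_\mu^{-1}w_s)\,ds\Big\rangle .$$
Choose $w_s=-\frac32\mu^3C_\mu(\xi_s^2-sD_\mu)$ and put $\chi=\frac34g\mu^2\int C_\mu^3$. Per unit volume, the drift term is $\mu^4\chi$. Since $\eta$ is even in the noise, the first term is
$$\frac1g\Big[\tfrac32\mu\langle:\!\xi_1^2\!:\eta\rangle+\tfrac12\mu\langle\eta^3\rangle+\tfrac34\langle:\!\xi_1^2\!:\eta^2\rangle+\tfrac18\langle\eta^4\rangle\Big].$$
Wick's theorem gives $-2\mu^2\chi$ for the first of these four contributions. It also gives
$$\langle\eta^2\rangle=\tfrac34\mu^6g^2\int C_\mu^2\,(C_\mu*C_\mu)\le\mu^2g\chi ,$$
where we used $C_\mu\le\mu^{-2}$ in Fourier space.

At each point, $\eta$ is a centred quadratic form in Gaussian variables with a negative semidefinite kernel. Diagonalizing the kernel shows that
$$\langle\eta^3\rangle\le0,\qquad\langle\eta^4\rangle\le15\langle\eta^2\rangle^2,\qquad\langle:\!\xi_1^2\!:\eta^2\rangle\le4D_\mu\langle\eta^2\rangle .$$
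Adding all terms and using $3D_\mu=1-\mu^2$, we obtain
$$R(e_{\rm var}-e)\ge Q\mu^2\chi\,(1-2g\chi).\tag{17}$$

It remains to bound $\chi$. We have
$$\int C_\mu^3=\int\frac{dk_1dk_2}{(2\pi)^2}\,\frac1{4\Omega_1\Omega_2\Omega_3(\Omega_1+\Omega_2+\Omega_3)},\qquad k_1+k_2+k_3=0,$$
where $\Omega_l^2=\mu^2+4R^2\sin^2(k_l/2R)\le\mu^2+k_l^2$. This is at least the continuum integral restricted to $|k_l|\le\pi R$. The unrestricted continuum integral is $(2\pi\mu)^{-2}\int_0^\infty K_0(s)^3s\,ds=0.014843/\mu^2$, with $K_0$ the Bessel function.

The omitted region consists of six sectors in which $k=\max|k_l|>\pi R$. In each, the largest frequency exceeds $k$ and the sum of the other two exceeds $k$. Their total contribution is at most
$$\frac3{8\pi^2}\int_{\pi R}^\infty\frac{\operatorname{arsinh}(k/\mu)}{k^3}\,dk<3.3\times10^{-4}.$$
Hence $\chi\ge0.00219$. Also $\chi\le\frac34gC_\mu(0)^2<0.06$, and in this range the right side of (17) increases with $\chi$. This gives the bound $0.00041$. ∎

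## 5 Discussion

The question raised in [5] has a definite answer at small coupling. When $t/Q\to0$, the term $I_1$ vanishes and the whole leading deviation is inherent in the Gaussian ansatz. When $t$ is comparable to $Q$, the low-coupling step adds a free-energy error of the same order. Equations (12) and (13) give the corrections that remove both. The validity condition $t\gg Q^2\ln(8R)/8\pi$ of [4] does not suppress the inherent error: for $Q^2\ll t\ll Q$ it keeps its zero-temperature size.

At the simulated couplings the low-coupling step is important even at zero temperature. For $Q=0.3$, Theorem 3 proves a total deviation of at least $0.0013$, with contributions from both sources. The deviation measured in [5] at $t=0.05$ is $0.00129(21)$, reading the Monte Carlo value printed there with a minus sign. For $Q=0.6$, the low-coupling step alone costs at least $0.0122$, against a measured deviation of $0.0147(3)$. This indicates that the largest deviation in [5] comes mainly from the low-coupling step, although the ansatz itself was considered the more likely cause there.

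These last comparisons are between different temperatures, and we have not proved the corresponding numbers at $t=0.05$. The remainder constants in Theorem 1 are not explicit and depend on $R$. We have not treated the specific heat. Explicit two-sided bounds at finite coupling and $0<t<0.113\,Q$ remain open.
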